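\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_p}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
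\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Clp}{\mathrm{Cl}_K(p^\infty)}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pfin}{\varphi_{p\text{-}\mathrm{fin}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Symb}{Symb}
\DeclareMathOperator{\Mel}{Mel}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\title{Bianchi eigensymbols via coinvariants: a short construction of
three-variable base-change $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an imaginary quadratic field $K$ and a finite slope $p$-stabilised newform $f$
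without CM by $K$. Barrera Salazar and Williams constructed a three-variable $p$-adic
$L$-function for the base-change to $K$ of a Coleman family through $f$, by analysing
the local geometry of the Bianchi eigenvariety. We give a short proof of their theorem
that does not use this eigenvariety. The overconvergent eigensymbols over the family are
the linear forms on an explicit module of coinvariants. A geometric series shows that
this module is finitely generated, and the small slope points show that it has rank one.
The argument also removes their hypotheses of $p$-regularity, decency and
$\Sigma$-smoothness.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$, an imaginary quadratic field $K$, and a cuspidal eigenform
$f\in S_{k+2}(\Gamma_1(N))$ with $k\geq 0$, $p\mid N$ and $U_pf\neq 0$. If the
base-change $f_{/K}$ is non-critical, the work of Williams \cite{Wil17} attaches to it a
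two-variable $p$-adic $L$-function, the Mellin transform of an overconvergent modular
symbol. One would like to add a third variable by letting $f$ move in a Coleman family.

Barrera Salazar and Williams did this in \cite[Thm.\ A]{BW21}. They assume that $f_{/K}$
is $p$-regular, that $f$ is decent (non-critical, or with vanishing adjoint Selmer
group), and that $f_{/K}$ is $\Sigma$-smooth (it lies on no parallel weight component of
the Bianchi eigenvariety other than base-change ones). The difficulty is that Bianchi
cusp forms occur in $\Hc^2$ as well as $\Hc^1$, so there are obstructions to deforming
modular symbols. They locate families in $\Hc^2$ by a spectral sequence, move them to
$\Hc^1$, construct a parallel weight eigenvariety, and prove it smooth using Galois
deformations. The outcome is that $\Hc^1$ is locally free over the Hecke algebra. Betina
and Williams \cite{BeW21} built on this to treat irregular forms with $p$ split, replacing
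smoothness by a Gorenstein property. There is also a conditional version over CM fields
\cite{BW21b}. All three constructions rest on the local structure of an eigenvariety
over the larger field.

\subsection{Our results}

We assume only that:
\begin{itemize}
\item[(a)] $f$ has no CM by $K$;
\item[(b)] $f$ is a newform, or a $p$-stabilisation of a newform whose level is prime to $p$.
\end{itemize}
Let $x$ be the point of the Coleman--Mazur eigencurve $\cC$ given by $f$. For a classical
point $y$, of weight $k_y+2\geq 2$, write $f_y$ for its eigenform and $\cF_y$ for the
base-change of $f_y$ to $K$. Let $\sX$ be the rigid space of characters of the ray class
group $\Clp$. The remaining notation is recalled in \S\ref{sec:bianchi}.

\begin{introthm}\label{thm:A}
Let $\phi$ be a finite order Hecke character of $K$ whose conductor is prime to $p$. For
a small enough affinoid neighbourhood $V$ of $x$ and a large enough finite extension
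$L/\Q_p$, there are constants $c_y\in L$ and a rigid analytic function $\cL_p^\phi$ on
$V\times\sX$, defined over $L$, such that
\begin{equation}\label{eq:main}
\cL_p^\phi(y,\pfin)=c_y\Big(\prod_{\fp\mid p}Z^\phi_\fp(\cF_y,\varphi)\Big)
A^\phi(\cF_y,\varphi)\,\Lambda(\cF_y,\varphi\phi)
\end{equation}
for all classical $y\in V$ and all Hecke characters $\varphi$ of conductor dividing
$p^\infty$ and infinity type $(0,0)\leq(q,r)\leq(k_y,k_y)$. If $\cF_y$ is non-critical,
then $c_y\neq 0$ and $\cL_p^\phi(y,-)=c_yL_p^\phi(\cF_y)$. Given the $c_y$, the function
$\cL_p^\phi$ is determined by \eqref{eq:main} at the non-critical points.
\end{introthm}

This contains \cite[Thm.\ A]{BW21}, and allows any $p$ and any class number. It includes,
for instance, stabilisations of newforms with $a_p=0$ at an inert prime $p$, which
\cite{BW21} and \cite{BeW21} both exclude. The function $\cL_p^\phi$ is the Mellin
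transform of an eigensymbol $\Psi_V$ over $V$, and the same proof gives:

\begin{introthm}\label{thm:B}
Suppose that $\cC$ is smooth at $x$, or that $f_{/K}$ is non-critical. Then we can choose
$\Psi_V$ to be non-zero at every point of $V$, and it is then a basis for the
$\cO(V)$-module of eigensymbols over $V$.
\end{introthm}

In this situation $\cL_p^\phi$ is canonical up to $\cO(V)^\times$, and
$\cL_p^\phi(x,-)$ is canonical up to $L^\times$. Bella\"iche proved that $\cC$ is smooth
at decent refinements \cite[Thm.\ 2.16]{Bel12}. So $\Sigma$-smoothness is not needed to
define the $p$-adic $L$-function of a critical base-change form.

\subsection{The module of coinvariants}

A modular symbol assigns a number to a path between cusps and a locally analytic
function. We let $Q$ be the $\cO(V)$-module generated by such pairs, modulo the relations
that an eigensymbol for the family must satisfy. Then $\Hom(Q,\cO(V))$ is the module of
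eigensymbols over $V$, and the dual of the fibre of $Q$ at $y$ is the eigenspace at $y$.
The proof has three steps.
\begin{enumerate}
\item $Q$ is finitely generated, because $U_p$ is compact and its eigenvalue is a unit.
\item The fibres of $Q$ at small slope classical points are lines, so $Q$ has rank one.
\item Hence there is a map $Q\to\cO(V)$ with finitely many zeros. This is $\Psi_V$.
\end{enumerate}
Coinvariants commute with passing to fibres, so there is no obstruction group to study.
These steps occupy \S\ref{sec:families}. Sections \ref{sec:bianchi} and
\ref{sec:basechange} collect what we need about a single Bianchi form and about $\cC$.
We use no result proved in \cite{BW21}, and no smoothness theorem.

\subsection{Relation to earlier work}

The plan of interpolating the eigensymbols and then taking a Mellin transform is due to
Stevens, and the definition of critical $p$-adic $L$-functions by specialisation is due
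to Bella\"iche \cite{Bel12}. Homology with coefficients in analytic functions is used by
Hansen \cite{Han17}. Coherent sheaves whose fibres are dual to eigenspaces appear in
Emerton's work \cite{Eme06}, and $Q$ is an elementary version of such a sheaf, written
down directly over $V$. Step 1 is the classical argument of Riesz theory \cite{Ser62}.
Step 2 is in the spirit of Chenevier's interpolation of functoriality \cite{Che05}, and
our use of Nakayama's lemma at non-critical points parallels \cite[\S4.2]{BW21}. The fact
that classical eigenspaces remain lines at irregular points is observed in
\cite[\S2]{BeW21}. Our contribution is to see that, once one works with $Q$, these ideas
suffice.

\section{Bianchi modular forms and $p$-adic $L$-functions}\label{sec:bianchi}

Nothing in this section is new. Fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and
$\overline{\Q}_p$, and a finite extension $L/\Q_p$ containing $K$. Put
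$\cO_p=\cO_K\otimes\Zp$. For $\fp\mid p$, let $e_\fp$ and $\deg\fp$ be the ramification
index and residue degree. Let $\fn\subset\cO_K$ be an ideal divisible by every $\fp\mid p$.

\subsection{Distributions and modular symbols}

Let $T$ be an affinoid $L$-algebra with a fixed Banach algebra norm. By a \emph{weight}
we mean a character $\kappa:1+p\Zp\to T^\times$ such that $\kappa(1+pX)$ is given by an
element of $T\langle X\rangle$. We write $k$ for the weight $z\mapsto z^k$.

Fix a $\Zp$-basis $\omega_1,\omega_2$ of $\cO_p$. For $n\geq 1$, let $\cA_n(T)$ be the
module of $F:\cO_p\to T$ such that $F(a+p^n(X_1\omega_1+X_2\omega_2))$ lies in
$T\langle X_1,X_2\rangle$ for each $a$ in a fixed set of representatives of $\cO_p/p^n$.
With the Gauss norm, this is a finite product of Tate algebras over $T$. Put
$\cA(T)=\bigcup_n\cA_n(T)$. Let $\Sigma_1(p)$ be the monoid of
$\gamma=\mat abcd\in\mathrm{M}_2(\cO_p)\cap\GL_2(K\otimes\Q_p)$ with $a\equiv 1$ and
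$c\equiv 0$ modulo every $\fp\mid p$. It acts on the left by
\[
(\gamma F)(z)=\kappa\big(\Nm(a+cz)\big)\,F\Big(\frac{b+dz}{a+cz}\Big).
\]
Each $\gamma$ acts continuously on each $\cA_n(T)$. Moreover,
\begin{equation}\label{eq:contract}
\text{if $d\in p\cO_p$, then $\mat 1b0d$ maps $\cA_{n+1}(T)$ continuously into $\cA_n(T)$.}
\end{equation}

For an affinoid $T$-algebra $B$, let $\cD_\kappa(B)$ be the module of $T$-linear maps
$\cA(T)\to B$ that are continuous on each $\cA_n(T)$. As
$\cA_n(T)=\cA_n(L)\widehat\otimes_LT$, these are the $B$-valued locally analytic
distributions on $\cO_p$. The right action $(\mu|\gamma)(F)=\mu(\gamma F)$ depends only on
the $B$-valued character induced by $\kappa$. In weight $k$, the span
$\cP_k\subset\cA(L)$ of the $z^q\bar z^r$ with $0\leq q,r\leq k$ is stable, and
restriction gives an equivariant map $\rho_k:\cD_k(L)\to\cP_k^*$.

Let $G=\GL_2(\mathbb{A}_K^f)$ and $\Delta_0=\mathrm{Div}^0(\mathbb{P}^1(K))$. Let
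$U=U(\fn)$ be the group of $u\in\GL_2(\widehat\cO_K)$ with $u\equiv\mat 1*0*$ modulo $\fn$.

\begin{definition}
For a right $\Sigma_1(p)$-module $D$, let $\Symb_\fn(D)$ be the group of maps
$\Psi:G\times\Delta_0\to D$, additive in the second variable, such that
\[
\Psi(\gamma gu,\gamma\delta)=\Psi(g,\delta)|u_p\qquad(\gamma\in\GL_2(K),\ u\in U).
\]
A double coset $t=\bigsqcup_jU\sigma_j$ with $\sigma_{j,p}\in\Sigma_1(p)$ acts by
$(\Psi|t)(g,\delta)=\sum_j\Psi(g\sigma_j^{-1},\delta)|\sigma_{j,p}$.
\end{definition}

Let $\HH$ be the set of operators $T_\fq$, $S_\fq$ (for $\fq\nmid\fn$) and $U_\fp$ (for
$\fp\mid p$), the double cosets of $\mat 100{\varpi_\fq}$,
$\mat{\varpi_\fq}00{\varpi_\fq}$ and $\mat 100{\varpi_\fp}$. For $U_\fp$ we take the
representatives $\mat 1b0{\varpi_\fp}$, with $b$ running modulo $\fp$. In weight $k$, the
operator $\Nm(\fq)^{-k}S_\fq$ is the diamond operator at $\fq$. Square brackets will
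denote eigenspaces (not generalised eigenspaces) for $\HH$.

To compare with \cite{Wil17}, note that $g\mapsto g/\det g$ carries $U$ to the usual
group $U_1(\fn)$. Choose ideles $t_i$, trivial at $\fn$, representing the class group,
and put $g_i=\mathrm{diag}(1,t_i^{-1})$, $\Gamma_i=\GL_2(K)\cap g_iUg_i^{-1}$ and
$\Psi^i=\Psi(g_i,-)$. Then $\Psi\mapsto(\Psi^i)_i$ identifies $\Symb_\fn(D)$ with
$\bigoplus_i\Hom_{\Gamma_i}(\Delta_0,D)$, that is, with $\Hc^1$ of the Bianchi threefold
of level $U_1(\fn)$, with its usual Hecke operators.

\subsection{Bianchi modular forms}

Let $\cF$ be a normalised cuspidal Bianchi eigenform of weight $(k,k)$ and level
$U_1(\fn)$, with $U_\fp$-eigenvalues $\alpha_\fp\neq 0$. We call $\cF$ a
\emph{$p$-stabilised newform} if $\fn$ is the least common multiple of the primes above
$p$ and the conductor of the automorphic representation of $\cF$. We say $\cF$ is
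\emph{non-critical} if
\[
\rho_k:\Symb_\fn(\cD_k(L))[\cF]\longrightarrow\Symb_\fn(\cP_k^*)[\cF]
\]
is bijective. The definition in \cite{BW21} asks for this on generalised eigenspaces in
all degrees, so forms that are non-critical there are non-critical here.

\begin{theorem}\label{thm:single}
Let $\cF$ be a $p$-stabilised newform whose eigenvalues lie in $L$.
\begin{itemize}
\item[(i)] The space $\Symb_\fn(\cP_k^*)[\cF]$ is a line. It is spanned by
$\Theta_\cF$, the modular symbol of $\cF$ divided by a suitable period
$\Omega_\cF\in\mathbb{C}^\times$.
\item[(ii)] If $e_\fp v_p(\alpha_\fp)<k+1$ for all $\fp\mid p$, then $\cF$ is non-critical.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Eichler--Shimura--Harder \cite{Har87,Hid94} and strong multiplicity one, we may
compute the eigenspace inside the $U_1(\fn)$-invariants of the representation $\Pi$ of
$\cF$. By \cite{Cas73} the local invariants are lines, except at those $\fp\mid p$ where
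$\Pi$ is unramified. There they form a plane on which $U_\fp$ acts by a companion matrix,
and the eigenspaces of a companion matrix are lines. The resulting line is defined over
the field generated by $K$ and the eigenvalues, which gives the period.

(ii) This is the control theorem of \cite{Wil17} and \cite[Thm.\ 8.7]{BW19}.\footnote{These
papers take $(p)\mid\fn$, which is a restriction only if $p$ ramifies. In that case, lift
at level $\fn\fp$. The lift is unique, so it is invariant under the diagonal matrices in
$U(\fn)$, and $U_\fp$ carries such symbols to level $\fn$.}
\end{proof}

For non-critical $\cF$, let $\Psi_\cF$ be the unique overconvergent eigensymbol lifting
$\Theta_\cF$.

\subsection{Mellin transforms}

For $\Psi\in\Symb_\fn(\cD_\kappa(B))$, define a $B$-valued distribution on $\Clp$ by
\[
\Mel(\Psi)(F)=\sum_i\Psi^i(\{0\}-\{\infty\})
\big(z\mapsto\mathbf{1}_{\cO_p^\times}(z)F(t_iz)\big).
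\]
Write $\pfin$ for the character of $\Clp$ attached to an algebraic Hecke character
$\varphi$ of $p$-power conductor. Write $\Lambda(\cF,\varphi)$ for the completed
$L$-value, normalised as in \cite{Wil17}.

\begin{theorem}[{\cite[Thm.\ 7.4 and its proof]{Wil17}}]\label{thm:williams}
Let $\cF$ be an eigenform as above, not necessarily new. Let $\Psi\in\Symb_\fn(\cD_k(L))$
satisfy $\Psi|U_\fp=\alpha_\fp\Psi$ for all $\fp\mid p$, and $\rho_k(\Psi)=c\,\Theta_\cF$
with $c\in L$. If $\varphi$ has conductor $\ff\mid p^\infty$ and infinity type
$(0,0)\leq(q,r)\leq(k,k)$, then
\[
\Mel(\Psi)(\pfin)=c\Big(\prod_{\fp\mid p}Z_\fp(\cF,\varphi)\Big)A(\cF,\varphi)\,
\Lambda(\cF,\varphi).
\]
Here $Z_\fp(\cF,\varphi)$ is $1$ if $\fp\mid\ff$ and $1-(\alpha_\fp\varphi(\fp))^{-1}$
otherwise, and
\[
A(\cF,\varphi)=\frac{\varphi(x_\ff)\,|d_K|\,\widetilde\tau(\varphi^{-1})\,\#\cO_K^\times}
{(-1)^{k+q+r}\,2\,\varphi_\ff(x_\ff)\,\alpha_\ff\,\Omega_\cF},
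\]
where $d_K$ is the discriminant, $\alpha_\ff=\prod_\fp\alpha_\fp^{v_\fp(\ff)}$, and the
idele $x_\ff$ and the Gauss sum $\widetilde\tau$ are those of \cite{Wil17}.
\end{theorem}

The slope condition in \cite{Wil17} serves to produce $\Psi$ and to characterise its
Mellin transform. The formula itself uses only the $U_\fp$-relations, which express the
left-hand side linearly in terms of $\rho_k(\Psi)$.

Now let $\phi$ have finite order and conductor $\fc$ prime to $p$, and let
$\varpi_\fc$ generate $\fc$ in $\prod_{v\mid\fc}\cO_v$. Put
$\nu(b)=\mat 1{b/\varpi_\fc}01$, a matrix supported at the places dividing $\fc$. The
usual twisting operator is
\[
(\Tw_\phi\Psi)(g,\delta)=\tau_\phi^{-1}\,\phi(\det g)^{-1}
\sum_{b\in(\cO_K/\fc)^\times}\phi_\fc(b)\,\Psi(g\nu(b),\delta),
\]
with $\tau_\phi\neq 0$ the Gauss sum specified below; we assume $L$ contains $\tau_\phi$
and the values of $\phi$. The result has level $\fn\fc^2$. Indeed, if $u\in U(\fn\fc^2)$
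has lower right entry $d$, then $u\nu(b)\in\nu(b/d)U(\fn)$ and $\det u\equiv d$ modulo
$\fc$. As $\nu(b)$ is trivial at $p$, the operator $\Tw_\phi$ commutes with change of
coefficients and multiplies $U_\fp$-eigenvalues by $\phi(\fp)$. On forms, the
corresponding sum multiplies the $I$-th Fourier coefficient by $\phi(I)$ times a fixed
Gauss sum, where $\phi(I)=0$ if $I$ is not prime to $\fc$. We take $\tau_\phi$ to be this
Gauss sum. Then $\Tw_\phi\Theta_\cF$ is the symbol of the twist $\cF\otimes\phi$, divided
by $\Omega_\cF$.

Put $\Mel^\phi=\Mel\circ\Tw_\phi$, and put $L_p^\phi(\cF)=\Mel^\phi(\Psi_\cF)$ for
non-critical $\cF$. For $\Psi$ as in Theorem \ref{thm:williams}, that theorem applied to
$\cF\otimes\phi$ gives
\begin{equation}\label{eq:twisted}
\Mel^\phi(\Psi)(\pfin)=c\Big(\prod_{\fp\mid p}Z^\phi_\fp(\cF,\varphi)\Big)
A^\phi(\cF,\varphi)\,\Lambda(\cF,\varphi\phi),
\end{equation}
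where $Z_\fp^\phi$ and $A^\phi$ are $Z_\fp$ and $A$ with $\alpha_\fp\phi(\fp)$ in place of
$\alpha_\fp$. (The notation of \cite[Thm.\ A]{BW21} suppresses this dependence on $\phi$.)

\section{The base-change family}\label{sec:basechange}

\subsection{A neighbourhood in the eigencurve}

Let $\cC$ be the reduced eigencurve over $L$ whose tame level is the prime-to-$p$ part of
$N$, and enlarge $L$ so that $x\in\cC(L)$. We use the following standard facts
\cite{CM98,Buz07,Bel21}. Write $\epsilon_y$ for the $p$-part of the nebentypus of $f_y$.
For $m\geq 1$, let $\Sigma_m$ be the disc of characters
\[
z\longmapsto z^k\epsilon_x(z)\exp(s\log z),\qquad |s|\leq|p|^m,
\]
of $\Zp^\times$. The point $x$ has a basis of affinoid neighbourhoods $V=\Sp T$, indexed
by large $m$, such that $V$ is finite and flat over $\Sigma_m$ and $x$ is the only point
above $s=0$. \emph{Shrinking} $V$ means increasing $m$. Each irreducible component of $V$
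surjects onto $\Sigma_m$, so passes through $x$. In particular $V$ is connected.

After shrinking, the $U_p$-eigenvalue $a_p\in T^\times$ has constant valuation $h$. The
Galois representation of $f$ is absolutely irreducible. So after shrinking again, the
pseudocharacter on $V$ is the trace of a continuous representation
$R:\mathrm{Gal}(\overline\Q/\Q)\to\GL_2(T)$, unramified outside $N$ and absolutely
irreducible at every point. At a classical point $y$ it specialises to the representation
$R_y$ of $f_y$. Define a weight $\kappa:1+p\Zp\to T^\times$ by
$\kappa(z)=z^k\exp(s\log z)$.

\begin{lemma}\label{lem:points}
After shrinking $V$ and enlarging $L$:
\begin{itemize}
\item[(i)] for classical $y$, we have $\kappa_y(z)=z^{k_y}$ and
$\epsilon_y(z)=\epsilon_x(z)$ for all $z\in1+p\Zp$;
\item[(ii)] for classical $y\neq x$, we have $k_y>2h$;
\item[(iii)] for any $k_0$, the classical points with $k_y\geq k_0$ are Zariski-dense in $V$;
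\item[(iv)] every classical point is $L$-rational and has no CM by $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p^m>k+2h$. Comparing weight characters near $z=1$ gives $s(y)=k_y-k$. This is a
multiple of $p^m$, non-zero if $y\neq x$, and (i) and (ii) follow. By Coleman's
classicality theorem \cite{Col96,Col97}, all points above $s=(p-1)p^mj$ with $j\geq 1$
are classical. Each component of $V$ meets each of these fibres, which gives (iii).
Classical points have degree at most $\deg(V/\Sigma_m)$ over $L$, and $L$ has only
finitely many extensions of bounded degree, so we can make them all rational. Finally, by
(a) there is an inert prime $\ell\nmid N$ with $a_\ell(f)\neq 0$. Shrink $V$ so that
$a_\ell$ is a unit.
\end{proof}

\subsection{Levels and eigenvalues}

Let $y$ be classical, let $\pi_y$ be the automorphic representation of $f_y$, and let
$\Pi_y$ be its base-change \cite{Lan80}, which is cuspidal by Lemma \ref{lem:points}(iv).
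By definition, $\cF_y$ is the $p$-stabilised newform in $\Pi_y$ with $U_\fp$-eigenvalues
$a_p(y)^{\deg\fp}$. Let $\fn_y$ be its level. The next lemma is known (compare
\cite{Sah17} and \cite[\S3.2]{BW21}), and we include a direct proof.

\begin{lemma}\label{lem:level}
After shrinking $V$, the level $\fn_y$ does not depend on the classical point $y$.
\end{lemma}

\begin{proof}
As $a_p(y)\neq 0$, the representation $\pi_{y,p}$ is an unramified twist of Steinberg, or
a principal series with at least one unramified character. The same then holds for
$\Pi_{y,\fp}$. Hence $v_\fp(\fn_y)$ is the least $j\geq 1$ for which $\epsilon_y\circ\Nm$
is trivial on $1+\fp^j\cO_\fp$. This is constant by Lemma \ref{lem:points}(i).

By local--global compatibility \cite{Car86}, the part of $\fn_y$ above a prime
$\ell\neq p$ depends only on the restriction of $R_y$ to the inertia group $I_\ell$. We
show that this restriction is constant for each of the finitely many such $\ell\mid N$.
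For $\sigma\in I_\ell$, the eigenvalues of $R_y(\sigma)$ are roots of unity of degree at
most $2$ over $L$. So $\tr R(\sigma)$ takes finitely many values on a Zariski-dense set,
and is constant because $V$ is reduced and connected. Thus the semisimplification of
$R_y|_{I_\ell}$ is constant.

Now $R_y|_{I_\ell}$ is semisimple unless $\pi_{y,\ell}$ is special. In the special case
its semisimplification is scalar and determines it, and the eigenvalues of
$R_y(\Fr_\ell)$ have ratio $\ell^{\pm1}$, for any Frobenius lift $\Fr_\ell$. So we may
assume that the semisimplification is scalar, and must show that being special is
constant near $x$. If $\pi_{x,\ell}$ is special, then $R_x(\sigma)$ is unipotent and
non-trivial for some $\sigma\in I_\ell$. The same holds for $R_y(\sigma)$ when $y$ is near
$x$, so $\pi_{y,\ell}$ is special. Otherwise $\pi_{x,\ell}$ is an irreducible principal
series, so the eigenvalues of $R_x(\Fr_\ell)$ do not have ratio $\ell^{\pm1}$. This is an
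open condition, so no $\pi_{y,\ell}$ with $y$ near $x$ is special.
\end{proof}

From now on $\fn$ is this common level. For each $\fq\nmid\fn$, choose an arithmetic
Frobenius element $\Fr_\fq\in\mathrm{Gal}(\overline\Q/K)$. Define $\psi:\HH\to T$ by
\[
\psi(T_\fq)=\tr R(\Fr_\fq),\qquad
\psi(S_\fq)=\frac{\det R(\Fr_\fq)}{\Nm(\fq)},\qquad
\psi(U_\fp)=a_p^{\deg\fp}.
\]
At a classical point $y$, this specialises to the eigenvalues of $\cF_y$. For classical
$y\neq x$ we have $e_\fp v_p(a_p(y)^{\deg\fp})\leq 2h<k_y+1$. So Theorem
\ref{thm:single}(ii) shows that
\begin{equation}\label{eq:noncrit}
\text{$\cF_y$ is non-critical for every classical $y\neq x$.}
\end{equation}

\section{Families of modular symbols}\label{sec:families}

We now construct the eigensymbol over $V=\Sp T$. For
$\Psi\in\Symb_\fn(\cD_\kappa(T))$ and $y\in V$, write $\Psi_y$ for the reduction of $\Psi$
modulo the maximal ideal $\fm_y$.

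\begin{theorem}\label{thm:family}
After shrinking $V$, there is a $\Psi_V\in\Symb_\fn(\cD_\kappa(T))[\psi]$ with
$\Psi_{V,y}\neq 0$ for all $y\neq x$. If $\cF_x$ is non-critical or $\cC$ is smooth at
$x$, we can also arrange that $\Psi_{V,x}\neq 0$, and then $\Psi_V$ is a $T$-basis of
$\Symb_\fn(\cD_\kappa(T))[\psi]$.
\end{theorem}

This includes Theorem \ref{thm:B}. We prove it in \S\ref{sec:rankone}, after a
finiteness result.

\subsection{A finiteness theorem}

\begin{definition}
Let $Q$ be the $T$-module generated by symbols $[g,\delta,F]$, for $g\in G$,
$\delta\in\Delta_0$ and $F\in\cA(T)$, which are additive in $\delta$ and $T$-linear in
$F$, subject to
\begin{align}
[\gamma gu,\gamma\delta,F]&=[g,\delta,u_pF]
&&(\gamma\in\GL_2(K),\ u\in U),\label{eq:Q1}\\
\psi(t)\,[g,\delta,F]&=\textstyle\sum_j[g\sigma_j^{-1},\delta,\sigma_{j,p}F]
&&(t=\textstyle\bigsqcup_jU\sigma_j\in\HH).\label{eq:Q2}
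\end{align}
\end{definition}

This is a purely algebraic definition, and we put no topology on $Q$.

\begin{proposition}\label{prop:finite}
The $T$-module $Q$ is finitely generated. For every affinoid $T$-algebra $B$, the formula
$\Psi(g,\delta)(F)=\lambda([g,\delta,F])$ defines an isomorphism
\[
\Hom_T(Q,B)\xrightarrow{\ \sim\ }\Symb_\fn(\cD_\kappa(B))[\psi],\qquad\lambda\mapsto\Psi.
\]
\end{proposition}

\begin{proof}
\emph{Finitely many paths suffice.} The finitely many $g_i$ represent
$\GL_2(K)\backslash G/U$. Each arithmetic group $\Gamma_i$ has finitely many generators
$\gamma$ and finitely many orbits of cusps. If $\xi$ runs over representatives of these
orbits and $\xi_0$ is one of them, the divisors $\{\xi\}-\{\xi_0\}$ and
$\{\gamma\xi_0\}-\{\xi_0\}$ generate $\Delta_0$ over $\Z[\Gamma_i]$. By \eqref{eq:Q1},
there is therefore a finite set $J\subset G\times\Delta_0$ with the following property.
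For each $(g,\delta)$ there are $\theta_j\in\Z[U]$ such that
\begin{equation}\label{eq:paths}
[g,\delta,F]=\sum_{j\in J}[j,\theta_jF]\qquad\text{for all }F\in\cA(T).
\end{equation}
Put $E_n=\cA_n(T)^J$, and define $\eta_n:E_n\to Q$ by $(F_j)\mapsto\sum_j[j,F_j]$. The
images of the $\eta_n$ exhaust $Q$.

\emph{The $U_p$-relation improves analyticity.} Apply \eqref{eq:Q2} $e_\fp$ times for
each $U_\fp$. Since $\prod_\fp\psi(U_\fp)^{e_\fp}=a_p^2$ is a unit, we get
\[
[g,\delta,F]=a_p^{-2}\sum_\sigma[g\sigma^{-1},\delta,\sigma F],
\]
a finite sum over matrices $\sigma$ as in \eqref{eq:contract}. Use this for each
$(g,\delta)\in J$, and rewrite the right-hand side by \eqref{eq:paths}. We obtain
continuous $T$-linear maps
\begin{equation}\label{eq:beta}
\beta_n:E_{n+1}\to E_n\qquad\text{with}\qquad\eta_{n+1}=\eta_n\beta_n.
\end{equation}

\emph{Polynomials of bounded degree suffice.} Let $\iota:E_1\to E_2$ be the inclusion and
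put $\beta=\iota\beta_1$. Then $\eta_2\beta=\eta_1\beta_1=\eta_2$. Choose $M$ with
$|p|^M\|\beta_1\|<1$. Let $\pr:E_2\to E_2$ truncate each power series to its terms of
total degree less than $M$. Its image $P$ is a finite free $T$-module. The map $\iota$ is
given by substitutions $X_i\mapsto b_i+pX_i$ with $b_i\in\Zp$, so
$\|(1-\pr)\iota\|\leq|p|^M$. Thus $\beta'=(1-\pr)\beta$ has norm less than $1$, and
$1-\beta'$ is inverted by a geometric series. Since
\[
\eta_2(1-\beta')=\eta_2-\eta_2\beta+\eta_2\,\pr\,\beta=\eta_2\,\pr\,\beta,
\]
we have $\eta_2=\eta_2\circ\pr\,\beta(1-\beta')^{-1}$. With \eqref{eq:beta}, this shows
that every $\eta_n$ is a continuous $T$-linear map $E_n\to P$ followed by $\eta_2|_P$.
Hence $Q=\eta_2(P)$ is finitely generated.

Finally, let $\lambda:Q\to B$ be $T$-linear. The map $\lambda\eta_2|_P$ is continuous, as
$P$ is finite free. So every $\lambda\eta_n$ is continuous, and by \eqref{eq:paths} the
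map $F\mapsto\lambda([g,\delta,F])$ lies in $\cD_\kappa(B)$. The relations \eqref{eq:Q1}
and \eqref{eq:Q2} say exactly that $\Psi$ is a modular symbol with eigenvalues $\psi$.
Conversely, any such symbol defines a $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}\label{sec:rankone}

Let $y$ be classical. Taking $B=T/\fm_y=L$ in Proposition \ref{prop:finite} and using
Lemma \ref{lem:points}(i), we get
\[
\Hom_L(Q/\fm_yQ,L)\cong\Symb_\fn(\cD_{k_y}(L))[\cF_y].
\]
By Theorem \ref{thm:single}(i), $Q/\fm_yQ$ is therefore a line whenever $\cF_y$ is
non-critical. By \eqref{eq:noncrit} and Lemma \ref{lem:points}(iii), such points are
Zariski-dense.

As $T$ is reduced and $Q$ is finitely generated, $Q$ is locally free on a dense
Zariski-open subset of $V$, and its rank there must be one. So
$Q\otimes_T\Frac T\cong\Frac T$, where $\Frac T$ is the total ring of fractions. Clearing
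denominators gives $\lambda:Q\to T$ whose image $I$ contains a non-zero-divisor. Since
$V$ is a curve, the ideal $I$ has finitely many zeros.

Suppose that $\cF_x$ is non-critical or that $\cC$ is smooth at $x$. Then $I_{\fm_x}$ is
principal. In the first case this is Nakayama's lemma, as $I$ is a quotient of $Q$. In
the second, $T_{\fm_x}$ is a discrete valuation ring. So there are $a\in I$ and $b\in T$
with $b(x)\neq 0$ and $bI\subset aT$. Every component of $V$ passes through $x$, so $b$
is not a zero-divisor, and hence neither is $a$. Replace $\lambda$ by $(b/a)\lambda$. The
new image contains $b$, so $x$ is not among its zeros.

In all cases, choose a smaller neighbourhood $V'=\Sp T'$ containing no zero of $\lambda$
other than possibly $x$. By Proposition \ref{prop:finite}, the composite $Q\to T\to T'$
is an eigensymbol over $V'$. Its specialisation at $y$ is $\lambda$ modulo $\fm_y$, so it
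has the required non-vanishing.

If it is also non-zero at $x$, then $Q\otimes_TT'\to T'$ is onto, and hence split. Its
kernel has zero fibres on a Zariski-dense set, so has no non-zero map to the reduced ring
$T'$. Thus $\Hom_T(Q,T')=T'\lambda$. Renaming $V'$ as $V$ completes the proof.\qed

\section{Three-variable $p$-adic $L$-functions}

The Amice transform \cite{ST01} identifies $T$-valued locally analytic distributions on
$\Clp$ with rigid functions on $V\times\sX$.

\begin{definition}
Let $\cL_p^\phi$ be the Amice transform of $\Mel^\phi(\Psi_V)$, for $\Psi_V$ as in
Theorem \ref{thm:family}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The map $\Mel^\phi$ commutes with reduction modulo $\fm_y$, so
$\cL_p^\phi(y,-)=\Mel^\phi(\Psi_{V,y})$. Let $y$ be classical. By Theorem
\ref{thm:single}(i) we have $\rho_{k_y}(\Psi_{V,y})=c_y\Theta_{\cF_y}$ for some
$c_y\in L$, and then \eqref{eq:twisted} gives \eqref{eq:main}. If $\cF_y$ is
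non-critical, then $\Psi_{V,y}=c_y\Psi_{\cF_y}$, and this is non-zero by Theorem
\ref{thm:family}. So $c_y\neq 0$ and $\cL_p^\phi(y,-)=c_yL_p^\phi(\cF_y)$.

For uniqueness, let $\mathcal{H}$ be the difference of two solutions with the same $c_y$.
Fix $\varphi$ of $p$-power conductor and any infinity type $(q,r)\geq(0,0)$. Then
$\mathcal{H}(-,\pfin)$ vanishes at all classical $y\neq x$ with $k_y\geq\max(q,r)$, so it
is zero by Lemma \ref{lem:points}(iii). Hence, for any $y\in V$, the distribution
$\mathcal{H}(y,-)$ kills all these $\pfin$. Every infinity type occurs, because
$\cO_K^\times$ injects into $(\cO_K/p^n)^\times$ for large $n$. On small cosets, $\pfin$
is a constant multiple of $z^q\bar z^r$, and we may multiply $\varphi$ by any finite order
character of $\Clp$. So the $\pfin$ span the locally polynomial functions, which are
dense among the locally analytic ones. Thus $\mathcal{H}(y,-)=0$ for all $y$, and
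$\mathcal{H}=0$.
\end{proof}

\begin{remark}
The symbol $\Psi_V$ and the constants $c_y$ do not depend on $\phi$. The identity
$\cL_p^\phi(y,-)=c_yL_p^\phi(\cF_y)$ uses only that $\Mel^\phi$ is linear and commutes
with specialisation. It therefore holds for any normalisation of the twisted Mellin
transform, including that of \cite[\S2.4]{BW21}.
\end{remark}

\begin{remark}
It is suggested in \cite[\S6.1]{BW21} that $\Sigma$-smoothness is needed for a
construction of this kind. The reason given is that the base-change component cuts out a
quotient of $\Hc^1$, and the Mellin transform does not descend to it. Here we take a
quotient on the dual side. This gives a submodule of the modular symbols, to which the
Mellin transform simply restricts.
\end{remark}

\begin{remark}
Under the hypotheses of \cite{BW21}, the class constructed there pulls back to an
eigensymbol over $V$ that is non-zero at $x$. By Theorem \ref{thm:B} it is a unit multiple
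of $\Psi_V$ near $x$, so the two constructions agree. We have not reproved the results of
that paper on the geometry of the eigenvariety, on vanishing at critical points, or on
Artin formalism. In particular, we make no claim about whether $c_x=0$ when $f_{/K}$ is
critical but not $\Sigma$-smooth.
\end{remark}

\end{document}
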